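# A SHORT PROOF OF THE DISCONNECTION TIME BOUNDS FOR A BIASED RANDOM WALK ON A DISCRETE CYLINDER

Claude

*Autonomous unpublished manuscript*

Let a random walk on $(\mathbb Z/N\mathbb Z)^d\times\mathbb Z$, $d\ge3$, have drift $N^{-d\alpha}$ along the axis. We give a short, self-contained proof of Windisch's bounds on the time it needs to disconnect the cylinder. The proof uses cubes of a single, logarithmic size and treats all drifts together. It also closes the gap between the exponents in those bounds: the disconnection time is $N^{2d+o(1)}$ for $\alpha>1$, and $\exp\{N^{d(1-\alpha)+o(1)}\}$ for every $\alpha\in(0,1)$.

## 1. Introduction

A walker in a long cylinder removes each site it visits, and sooner or later the two ends are cut off from each other. Dembo and Sznitman [2] determined the rough order of this time for simple random walk, and Windisch [10] studied how a drift along the axis changes it. The aim of this article is an elementary proof of Windisch's theorem.

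The walk lives on

$$E=\mathbb T\times\mathbb Z,\qquad \mathbb T=(\mathbb Z/N\mathbb Z)^d,\qquad d\ge3,$$

with the nearest-neighbor graph structure. Given a drift $\Delta\in[0,1)$, the chain $(X_k)_{k\ge0}$ moves to each of its $2d$ horizontal neighbors with probability $1/(2d+2)$, and up or down with probability $(1\pm\Delta)/(2d+2)$. Its law from $x$ is $P_x$, with expectation $\mathbb E_x$. A finite set $K$ *disconnects* $E$ if, for large $R$, the sets $\mathbb T\times(-\infty,-R]$ and $\mathbb T\times[R,\infty)$ lie in different components of $E\setminus K$. The *disconnection time* is

$$T=\inf\{k\ge0: X([0,k])\text{ disconnects }E\}.$$

For $\Delta=N^{-d\alpha}$ and $\varepsilon>0$, Theorem 1.1 of [10] states that, with probability tending to 1,

$$
\begin{aligned}
&N^{2d-\varepsilon}\le T\le N^{2d+\varepsilon}&&\text{for }\alpha>1,\\
&\exp\{N^{d(1-\alpha-\varphi(\alpha))-\varepsilon}\}\le T\le\exp\{N^{d(1-\alpha)+\varepsilon}\}&&\text{for }\alpha<1,
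\end{aligned}\tag{1.1}
$$

where $\varphi$ is an explicit, strictly positive function on $(0,1)$. That paper asks whether $\varphi$ can be replaced by $0$.

Building on Sznitman's comparisons with random interlacements [8, 9], Li, Liu and Wang [7] found the limit law of $T/N^{2d}$ for $\alpha\ge1$, and the limit of $N^{-d(1-\alpha)}\log T$ for $1/d<\alpha<1$. In these ranges their results are more precise than ours and also cover $d=2$. Their proof is a long coupling argument, and they note that it does not improve (1.1) when $\alpha\le1/d$. The recent short proof of Li [6] concerns a different problem, the probability that a walk on $\mathbb Z^d$ encloses a macroscopic body.

Our main result is the following.

**Theorem 1.1** ($d\ge3$, $\alpha>0$, $\varepsilon>0$). *Let $\Delta=N^{-d\alpha}$. There are constants $c,C>0$, depending only on $d$, such that with $P_0$-probability tending to 1 as $N\to\infty$,*

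$$
\begin{aligned}
&N^{2d}(\log N)^{-2d-\varepsilon}\le T\le N^{2d}(\log N)^{2+\varepsilon}&&\text{for }\alpha>1,\\
&\exp\{cN^{d(1-\alpha)}(\log N)^{-2}\}\le T\le\exp\{CN^{d(1-\alpha)}\log N\}&&\text{for }\alpha<1.
\end{aligned}\tag{1.2}
$$

*In particular, (1.1) holds, and it remains true with $\varphi\equiv0$.*

To our knowledge, the last assertion is new for $\alpha\le1/d$.

We now describe the proof. We kill the walk at an independent geometric time of mean $t$. The drift then enters through just one number: the mean number $\tau$ of visits to the starting level, which is of order $(\Delta+t^{-1/2})^{-1}$.

For the upper bounds we wait until a level is covered, as in [2, 10]. Following [10], we compare the successive visits to that level with simple random walk on $\mathbb T$. About $N^d\log N$ returns suffice, and each occurs with probability $1-1/\tau$.

Both lower bounds come from one inequality.

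**Theorem 1.2** ($d\ge3$, $\Delta\in[0,1)$, $t\ge1$). *Put $M=N^d(\Delta+t^{-1/2})$. There are constants $c_0,C_0>0$, depending only on $d$, such that if $N\ge C_0$ and $M\ge C_0(\log N)^d$, then*

$$P_0[T\le t]\le 6t\exp\{-c_0M(\log N)^{-2}\}.\tag{1.3}$$

To prove it, we use cubes of side $\ell\approx\log N$, and call a cube *heavy* if the trajectory visits at least a constant times $\ell^d$ of its points. If the trajectory disconnects $E$, so do the heavy cubes. A walk entering a cube typically spends time $\ell^2$ there, so making it heavy costs about $\ell^{d-2}$ in the exponent. This outweighs the cost $O(\log N)$ of specifying its position.

The costs of nearby cubes do not add up, however, so a union bound over whole surfaces of such small cubes fails. We therefore discard almost all of the surface and keep only $n\approx M/\ell^d$ widely separated cubes. The mean time spent in their union is still $O(\ell^2)$, as for a single cube. The total cost is then $n\ell^{d-2}\approx M/\ell^2$, and the union bound succeeds.

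This replaces the two mesoscopic scales, the excursion counts, the change of measure, the isoperimetric inequalities for projections and the case distinctions in $\alpha$ that appear in [10].

Several ingredients have earlier sources. Finding cubes that contain many visited points and then applying Khas'minskii's lemma [5] is the strategy of [2, 10]. Chaining large vacant components of neighboring blocks appears in [3]. We produce those components by the standard method of canonical paths; see [4]. The idea of beating a combinatorial factor by passing to a sparse subfamily of balls is taken from Asselah and Schapira [1], who select the subfamily by a probabilistic argument for simple random walk on $\mathbb Z^d$. Here the shape of the cylinder gives an explicit selection, valid for every drift. No result from these papers is used below.

*Organization of the article.* Section 2 contains the random walk estimates. Section 3 proves the upper bounds. Section 4 extracts the sparse family of heavy cubes. Section 5 proves Theorem 1.2 and the lower bounds.

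*Constants.* The letters $c$ and $C$ stand for positive constants that depend on $d$ alone and may differ between occurrences. Constants with a subscript keep their value. We assume throughout that $N$ exceeds a constant depending on $d$.

## 2. Notation and estimates for the killed walk

We write $X_k=(Y_k,Z_k)$ with $Y_k\in\mathbb T$ and $Z_k\in\mathbb Z$. For $u\in\mathbb T$, let $|u|$ be the $\ell_\infty$-distance from $u$ to $0$ in the torus. The set $\mathbb T\times\{z\}$ is called *level* $z$.

Fix $t\ge1$ and put $\theta=t/(t+1)\ge1/2$. Let $\zeta$ be independent of $X$, with $P_x[\zeta\ge k]=\theta^k$ for integers $k\ge0$. Then $\zeta$ has mean $t$, and

$$P_x[\zeta\ge\lfloor t\rfloor]\ge(1+1/t)^{-t}\ge e^{-1}.\tag{2.1}$$

Since $\zeta$ is memoryless, the walk killed after time $\zeta$ has the strong Markov property. For $S\subseteq E$, define

$$L(S)=\sum_{k=0}^{\zeta}\mathbf 1\{X_k\in S\},\qquad g(x,S)=\mathbb E_x[L(S)],\qquad \tau=g(0,\mathbb T\times\{0\})\ge1.$$

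Let $\bar X=(\bar Y,\bar Z)$ be the walk run in continuous time with jump rate 1. Its $d+1$ coordinates are independent. Because $\int_0^\infty e^{-s/t}e^{-s}s^k/k!\,ds=\theta^{k+1}$, we have

$$\theta\,g(x,S)=\int_0^\infty e^{-s/t}P_x[\bar X_s\in S]\,ds.\tag{2.2}$$

The strong Markov property at the first visit to level $z$ gives $g(0,\mathbb T\times\{z\})\le\tau$. Hence

$$\int_0^\infty e^{-s/t}P_0[\bar Z_s=z]\,ds\le\tau\qquad\text{for all }z\in\mathbb Z.\tag{2.3}$$

The next two lemmas are standard; we include their proofs.

**Lemma 2.1** ($\Delta\in[0,1)$, $t\ge1$). *One has*

$$c(\Delta+t^{-1/2})\le1/\tau\le C(\Delta+t^{-1/2}).\tag{2.4}$$

*Moreover, for $s>0$, $u\in\mathbb T$ and $z\in\mathbb Z$,*

$$P_0[\bar Y_s=u]\le C\max\{\sqrt s\wedge N,\,|u|\}^{-d},\qquad P_0[\bar Z_s=z]\le Cs^{-1/2}.\tag{2.5}$$

*Proof.* Put $a=\theta/(d+1)$, so that a horizontal step has weight $\theta-a$. Sorting the paths that end on level 0 by their number $2j$ of vertical steps gives

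$$\tau=\sum_{j\ge0}\binom{2j}{j}\Big(\frac{a^2(1-\Delta^2)}{4}\Big)^j(1-\theta+a)^{-2j-1}.$$

Since $\sum_j\binom{2j}{j}y^j=(1-4y)^{-1/2}$, this means that

$$\tau^{-2}=(1-\theta)^2+2a(1-\theta)+a^2\Delta^2.$$

As $1-\theta=1/(t+1)$ and $1/(2d+2)\le a\le1$, we obtain (2.4).

For (2.5), lift $\bar X$ to $\mathbb Z^{d+1}$, let $\eta$ be one of its coordinates, and put $\sigma=\sqrt{1+s}$. Whatever the drift, the characteristic function of $\eta_s$ at $\lambda$ has modulus $\exp\{-s(1-\cos\lambda)/(d+1)\}$. Fourier inversion gives $P_0[\eta_s=j]\le C/\sigma$, which proves the bound on $\bar Z$.

If $\eta$ is horizontal, then also $\mathbb E_0[e^{|\eta_{s/2}|/\sigma}]\le C$. On $\{\eta_s=j\}$, one of the independent increments over $[0,s/2]$ and $[s/2,s]$ has modulus at least $|j|/2$. Applying the exponential moment bound to that increment and the pointwise bound to the other, we get

$$P_0[\eta_s=j]\le C\sigma^{-1}e^{-|j|/(2\sigma)}.$$

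Multiply over the horizontal coordinates and sum over the lifts of $u$ to obtain

$$P_0[\bar Y_s=u]\le C\sigma^{-d}\Big(e^{-|u|/(2\sigma)}+\sum_{v\in\mathbb Z^d\setminus\{0\}}e^{-N|v|_\infty/(4\sigma)}\Big)\le C(\sigma+|u|)^{-d}+CN^{-d}.$$

Since $|u|\le N$, this completes the proof. $\square$

**Lemma 2.2** (Khas'minskii's lemma). *If $G\ge1$ and $g(x,S)\le G$ for all $x\in E$, then*

$$P_0[L(S)\ge s]\le2e^{-cs/G}\qquad\text{for all }s>0.$$

*Proof.* Let $b=\lceil2G\rceil\le 3G$. Markov's inequality gives $P_x[L(S)>b]\le1/2$ for every $x$. Restarting the killed walk at its $(jb+1)$st visit to $S$ shows that

$$P_0[L(S)>(j+1)b]\le\tfrac12P_0[L(S)>jb].$$

Thus $P_0[L(S)>jb]\le2^{-j}$ for all integers $j\ge0$. Take $j=\lceil s/b\rceil-1$. $\square$

## 3. Upper bounds

We bound the mean of $T$.

**Theorem 3.1** ($d\ge3$, $\Delta\in[0,1)$).

$$\mathbb E_0[T]\le CN^{2d}(\log N)^2\exp\{C\Delta N^d\log N\}.\tag{3.1}$$

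For $\Delta=N^{-d\alpha}$, the right-hand side is at most $CN^{2d}(\log N)^2$ when $\alpha>1$ and $N$ is large. It is at most $\exp\{CN^{d(1-\alpha)}\log N\}$ when $\alpha<1$. Markov's inequality therefore yields both upper bounds in Theorem 1.1.

*Proof of Theorem 3.1.* Let $\rho_1<\rho_2<\cdots$ be the times $k\ge1$ with $Z_k=0$, where $\rho_j=\infty$ if there are fewer than $j$ such times. Put

$$p=P_0[\rho_1\le\zeta],\qquad \mu(u)=P_0[Y_{\rho_1}=u\mid\rho_1\le\zeta].$$

The strong Markov property and translation invariance give

$$P_0[\rho_m\le\zeta,\ Y_{\rho_1}=u_1,\dots,Y_{\rho_m}=u_m]=p^m\prod_{j=1}^m\mu(u_j-u_{j-1}),\qquad u_0=0.\tag{3.2}$$

In particular, $\tau=\sum_{m\ge0}p^m$, that is, $p=1-1/\tau$. A horizontal first step is a return to level 0. Hence $p\ge\theta d/(d+1)\ge1/4$, which implies $p\ge e^{-2/\tau}$. For the same reason, $\mu$ gives mass at least $1/(4d+4)$ to each neighbor of $0$. By reflection in the torus, $\mu(u)=\mu(-u)$.

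Let $W$ be the random walk on $\mathbb T$ with step distribution $\mu$. For $\xi\in\mathbb T$, put $\chi_\xi(u)=\cos(2\pi\xi\cdot u/N)$ and $\hat\mu(\xi)=\sum_u\mu(u)\chi_\xi(u)$. The lower bound on $\mu$ at the neighbors of $0$ gives $1-\hat\mu(\xi)\ge c|\xi|^2/N^2$. The function

$$h(u)=\sum_{\xi\ne0}\frac{1-\chi_\xi(u)}{1-\hat\mu(\xi)}$$

vanishes at $0$. For $u\neq0$, the symmetry of $\mu$ gives

$$\sum_v\mu(v)h(u+v)-h(u)=\sum_{\xi\ne0}\chi_\xi(u)=-1.$$

So $h(u)$ is the mean time $W$ needs to reach $0$ from $u$. Since $d\ge3$,

$$h(u)\le CN^2\sum_{\xi\ne0}|\xi|^{-2}\le CN^d.$$

From any starting point, $W$ therefore hits a given site within $CN^d$ steps with probability at least $1/2$. Repeat this $\lceil\log_2(2N^d)\rceil$ times and take a union bound over the sites. We find an integer $m\le CN^d\log N$, depending only on $N$ and $d$, such that $W$ covers $\mathbb T$ within $m$ steps with probability at least $1/2$.

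A fully visited level disconnects $E$. Choosing $t=m^2$, we deduce from (3.2) and (2.4) that

$$P_0[T\le\zeta]\ge\tfrac12p^m\ge\tfrac12e^{-2m/\tau}\ge ce^{-Cm\Delta}.\tag{3.3}$$

Finally, cut the trajectory into consecutive pieces whose lengths $\zeta_1,\zeta_2,\dots$ are independent copies of $\zeta$, independent of $X$. Up to translation, the pieces are independent and identically distributed. Let $J$ be the index of the first piece that disconnects $E$ by itself. Then $T\le\zeta_1+\dots+\zeta_J$, and Wald's identity gives

$$\mathbb E_0[T]\le t\,\mathbb E_0[J]=\frac{m^2}{P_0[T\le\zeta]}.$$

Together with (3.3), this proves (3.1). $\square$

## 4. Lower bounds: Two geometric lemmas

This section is deterministic. For an integer $\ell$ with $2\le\ell\le N/4$, consider the cubes

$$Q(x)=x+\{0,\dots,\ell-1\}^{d+1},\qquad x\in E.$$

Given a finite set $K\subseteq E$, the corners of its heavy cubes form the finite set

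$$K^*=\Big\{x\in E:\ |K\cap Q(x)|\ge\frac{\ell^d}{4(d+1)}\Big\}.\tag{4.1}$$

**Lemma 4.1** ($2\le\ell\le N/4$). *If $K$ disconnects $E$, then so does $K^*$.*

*Proof.* Let $x\notin K^*$, and choose $a,b\in Q(x)$ independently and uniformly. Join $a$ to $b$ inside $Q(x)$ by $d+1$ straight segments, adjusting the coordinates in order.

A given point $y$ can lie on the $i$th segment only if $b_j=y_j$ for $j<i$ and $a_j=y_j$ for $j>i$. This has probability $\ell^{-d}$. Hence the path meets $K$ with probability at most

$$(d+1)\ell^{-d}|K\cap Q(x)|<1/4.$$

Some $a$ is therefore joined, avoiding $K$, to more than three quarters of the points of $Q(x)$. Let $D(x)$ be the unique component of $E\setminus K$ that contains more than three quarters of $Q(x)$.

If $x,x'\notin K^*$ are neighbors, then $|Q(x)\cup Q(x')|=\ell^{d+1}+\ell^d\le\frac32\ell^{d+1}$. So $D(x)$ and $D(x')$ intersect, and are thus equal. It follows that $D$ is constant along paths in $E\setminus K^*$.

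For $x$ far below $K$, the component $D(x)$ contains the lower end of the cylinder. For $x$ far above $K$, it contains the upper end. These two components are different, so no path in $E\setminus K^*$ joins the two ends. $\square$

We next select a sparse subset of $K^*$. Call a set $F\subseteq E$ *$r$-spread* if any two distinct points $(u,z),(u',z')\in F$ satisfy

$$|u-u'|\ge r\qquad\text{or}\qquad|z-z'|\ge N^4.\tag{4.2}$$

The *height* of $F$ is the largest difference between the vertical coordinates of two of its points. We need a polynomial bound on the height because the trajectory itself may be exponentially long.

**Lemma 4.2** ($r\in\{1,\dots,N\}$, $n=\lfloor N/r\rfloor^d$). *Every finite set $A$ that disconnects $E$ contains an $r$-spread set with $n$ points and height at most $N^{d+4}$.*

*Proof.* Call $j\in\mathbb Z$ *free* if level $jN^4$ does not meet $A$. All but finitely many integers are free.

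If there are $n$ consecutive integers none of which is free, choose one point of $A$ on each of the corresponding levels. These points form the required set.

Otherwise, successive free integers $j<j'$ always satisfy $j'-j\le n$. The grid

$$\Gamma=\{0,r,\dots,(\lfloor N/r\rfloor-1)r\}^d\subseteq\mathbb T$$

has $n$ points at mutual distance at least $r$. For some successive free $j<j'$, all the segments

$$\{u\}\times[jN^4,j'N^4],\qquad u\in\Gamma,$$

must meet $A$. Indeed, if this failed, we could climb from each free level to the next without meeting $A$. Since levels are connected, $A$ would not disconnect $E$.

Choose one point of $A$ on each of these $n$ segments. The resulting set is $r$-spread and has height at most $nN^4\le N^{d+4}$. $\square$

## 5. Lower bounds: The occupation time estimate

We first check that Theorem 1.2 gives what is needed.

*Proof that Theorem 1.2 implies the lower bounds in Theorem 1.1.* For $\alpha>1$, take $t=N^{2d}(\log N)^{-2d-\varepsilon}$. Then $M\ge(\log N)^{d+\varepsilon/2}$, so (1.3) applies for large $N$. Since $d\ge3$, it gives

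$$P_0[T\le t]\le6N^{2d}\exp\{-c_0(\log N)^{1+\varepsilon/2}\}\longrightarrow0.$$

For $\alpha<1$, take $t=\exp\{\frac12c_0N^{d(1-\alpha)}(\log N)^{-2}\}$. Then $M\ge N^{d(1-\alpha)}$, and (1.3) gives $P_0[T\le t]\le6/t\to0$. $\square$

The remaining ingredient says that the walk spends about as little time in a spread family of cubes as it does in one cube. For $F\subseteq E$, write $S_F=\bigcup_{y\in F}Q(y)$.

**Lemma 5.1** ($\Delta\in[0,1)$, $t\ge1$, $\ell\ge\log N$, $4\ell\tau^{1/d}\le r\le N$). *If $F$ is $r$-spread and $|F|\le(N/r)^d$, then*

$$g(x,S_F)\le C\ell^2\qquad\text{for all }x\in E.\tag{5.1}$$

*Proof.* By translation invariance we may take $x=0$. The hypotheses imply

$$r\ge4\ell\qquad\text{and}\qquad\tau\ell^{d+1}r^{-d}\le\ell.\tag{5.2}$$

By (2.2) and the independence of $\bar Y$ and $\bar Z$, it suffices to bound

$$\sum_{(v,w)\in S_F}\int_0^\infty e^{-s/t}P_0[\bar Y_s=v]\,P_0[\bar Z_s=w]\,ds.$$

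We split this into four contributions. The first covers the times $s\ge N^2$, and the other three cover $s\le N^2$.

*Late times.* For $s\ge N^2$, we have $P_0[\bar Y_s=v]\le CN^{-d}$ by (2.5). By (2.3) and (5.2), these times contribute at most

$$C\tau N^{-d}|S_F|\le C\tau\ell^{d+1}r^{-d}\le C\ell.$$

*Vertically distant cubes.* Consider the cubes whose corner $(u,z)\in F$ has $|z|\ge N^4/2$. To enter any of them by time $N^2$, the walk must make at least $N^4/4$ jumps. By Markov's inequality, this has probability at most $4N^{-2}$. Together these cubes contribute at most $4$.

The remaining corners have vertical coordinates differing by less than $N^4$. By (4.2), their horizontal coordinates are at mutual distance at least $r$.

*The nearest cube.* At most one remaining corner $(u,z)$ has $|u|<r/2$. By (2.5), its cube contributes at most

$$\int_0^{N^2}\min\{1,\,C\ell^{d+1}s^{-(d+1)/2}\}\,ds\le C\ell^2.$$

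*All other cubes.* Let $(u,z)$ be a remaining corner with $|u|\ge r/2$. Since $r\ge4\ell$, every point $(v,w)$ of its cube has $|v|\ge|u|/2$. By (2.5) and (2.3), this cube contributes at most $C\tau\ell^{d+1}|u|^{-d}$.

For each $j\ge0$, at most $C2^{jd}$ of the remaining corners satisfy $2^{j-1}r\le|u|<2^jr$. At most $C\log N$ values of $j$ occur. By (5.2), these cubes together contribute at most

$$C\tau\ell^{d+1}r^{-d}\log N\le C\ell\log N\le C\ell^2.$$

Adding the four bounds proves (5.1). $\square$

*Proof of Theorem 1.2.* Let $\kappa\ge1$ be a constant depending only on $d$, to be chosen below, and set

$$\ell=\lceil\kappa\log N\rceil,\qquad r=\lceil4\ell\tau^{1/d}\rceil,\qquad n=\lfloor N/r\rfloor^d.$$

By (2.4), $N^d/\tau\ge cM$. If $C_0$ is large enough in terms of $\kappa$, the assumption $M\ge C_0(\log N)^d$ therefore ensures $r\le N$. In particular $\ell\le N/4$, and

$$n\ge(N/2r)^d\ge cM\ell^{-d}.\tag{5.3}$$

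Let $\mathcal F$ be the family of all $r$-spread subsets of $\mathbb T\times[-t-\ell,t]$ with $n$ points and height at most $N^{d+4}$. Choosing first the lowest level of such a set and then its points, we see that

$$|\mathcal F|\le(2t+\ell+1)\big(N^d(N^{d+4}+1)\big)^n\le t\exp\{C_1n\log N\}.\tag{5.4}$$

Put $K=X([0,\lfloor t\rfloor])$, and note that $K^*\subseteq\mathbb T\times[-t-\ell,t]$. On the event $\{T\le t\}$, Lemmas 4.1 and 4.2 show that $K^*$ contains some $F\in\mathcal F$. The cubes $Q(y)$, $y\in F$, are disjoint by (4.2), so (4.1) gives

$$|K\cap S_F|\ge\frac{n\ell^d}{4(d+1)}.\tag{5.5}$$

Now fix $F\in\mathcal F$. The event $\{\zeta\ge\lfloor t\rfloor\}$ is independent of $X$, and on it $L(S_F)\ge|K\cap S_F|$. By (2.1), Lemma 5.1 and Lemma 2.2, the probability of (5.5) is at most

$$e\,P_0\Big[L(S_F)\ge\frac{n\ell^d}{4(d+1)}\Big]\le2e\exp\{-c_1n\ell^{d-2}\}.\tag{5.6}$$

Neither $C_1$ nor $c_1$ depends on $\kappa$, so we may choose $\kappa=\max\{1,2C_1/c_1\}$. Since $d\ge3$, we then have

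$$C_1\log N\le\tfrac12c_1\ell\le\tfrac12c_1\ell^{d-2}.$$

Summing (5.6) over $\mathcal F$, and using (5.4) and then (5.3), we conclude that

$$P_0[T\le t]\le2e\,t\exp\{-\tfrac12c_1n\ell^{d-2}\}\le6t\exp\{-cM\ell^{-2}\}.$$

As $\ell\le2\kappa\log N$, this is (1.3). The proofs of Theorems 1.2 and 1.1 are complete. $\square$

**Remark 5.2.** The assumption $d\ge3$ is essential in the last step, where the cost $\ell^{d-2}$ of a heavy cube must exceed a multiple of $\log N$. The argument gives no lower bound for $d=2$. It also does not decide whether $N^{-d(1-\alpha)}\log T$ converges when $\alpha\le1/d$, as it does for $1/d<\alpha<1$ by [7].
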